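\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Concatenation via random shifts]{Concatenation Theorems for Anti-Gowers-Uniform Functions via Random Shifts}
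\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, finitary proof of the concatenation theorem of Tao and Ziegler: a function that is Gowers anti-uniform of orders $d_1$ and $d_2$ along two coset progressions is anti-uniform of order $d_1+d_2-1$ along their sum. The proof uses the Cauchy--Schwarz inequality and one energy decrement argument, and its bounds are effective. The same proof gives the concatenation theorem for box norms, and the versions of both theorems for characteristic factors of arbitrary countable abelian group actions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concatenation of polynomiality}

The value of an affine function at one corner of a parallelogram can be read off from the other three corners:
$$P(x+h+h') = P(x+h)+P(x+h')-P(x).$$
More generally, let $P\colon G\to K$ be a map between additive groups, and write $\partial_hP(x):=P(x+h)-P(x)$. One says that $P$ has \emph{degree $<d$ along} a subgroup $H$ if $\partial_{h_1}\cdots\partial_{h_d}P=0$ for all $h_1,\dots,h_d\in H$. This is again a rule that predicts one value of $P$ from others. Such rules can be substituted into one another, and this gives a proof of the following model result \cite[Proposition 1.2]{tz}.

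\begin{proposition}[Polynomials]\label{poly}
Let $d_1,d_2\geq1$. If $P$ has degree $<d_1$ along $H_1$ and degree $<d_2$ along $H_2$, then it has degree $<d:=d_1+d_2-1$ along $H_1+H_2$.
\end{proposition}

\begin{proof}
Take $d$ pairs of variables $(a_i,b_i)\in H_1\times H_2$. For a set $Z$ of these $2d$ variables, let $P_Z$ be the value of $P$ at $x$ plus the sum of the variables in $Z$. If $Z$ meets every pair, then it contains $d_1$ of the $a_i$ or $d_2$ of the $b_i$, so one of the hypotheses writes $P_Z$ as a signed sum of terms $P_{Z'}$ with $Z'\subsetneq Z$. By iteration, $P(x+\sum_i(a_i+b_i))$ is identically a signed sum of terms, each of which omits some pair $(a_i,b_i)$. Differencing once in each pair kills every such term, so $\partial_{a_1+b_1}\cdots\partial_{a_d+b_d}P=0$.
\end{proof}

The purpose of this paper is to show that the concatenation theorems of Tao and Ziegler \cite{tz} can be proved in the same way.

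\subsection{Concatenation of anti-uniformity}

We use the setting of \cite{tz}. Throughout, $G$ is an at most countable additive group and $\X=(X,\mu,T)$ is a \emph{$G$-system}, that is, a probability space with a measure-preserving action $(T^h)_{h\in G}$. We write $T^hf:=f\circ T^{-h}$ and $\langle f,g\rangle:=\int_X f\overline g\,d\mu$. A function is \emph{$1$-bounded} if it is measurable and takes values in the closed unit disc $\D\subset\C$. Complex conjugation is denoted by $\cC$, and $[d]:=\{1,\dots,d\}$. All multisets are finite and non-empty, and their sums and averages are formed with multiplicity.

\begin{definition}[Box norms]
For multisets $Q_1,\dots,Q_d$ in $G$ and $g\in L^\infty(\X)$, set
\begin{equation}\label{box}
\|g\|_{\Box_{Q_1,\dots,Q_d}}^{2^d}:=\E_{k_i,k_i'\in Q_i\ \forall i\in[d]}\int_X\prod_{A\subset[d]}\cC^{|A|}\,T^{\sum_{i\notin A}k_i+\sum_{i\in A}k_i'}g\ d\mu.
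\end{equation}
When all the $Q_i$ equal $Q$, this is the Gowers uniformity norm $\|g\|_{U^d_Q}$.
\end{definition}

\begin{definition}[Coset progressions]
A \emph{coset progression of rank $r$} is a multiset
$$Q=H+\{n_1v_1+\dots+n_rv_r: n_i\in\Z,\ |n_i|\le N_i\},$$
where $H$ is a finite subgroup of $G$ taken with constant multiplicity, $v_i\in G$, and $N_i>0$. Its \emph{dilate} $\eps Q$ is obtained by replacing each $N_i$ with $\eps N_i$. A sum of coset progressions is a coset progression, and $\eps(Q+Q')=\eps Q+\eps Q'$.
\end{definition}

\begin{definition}[Anti-uniformity]
A \emph{modulus} is a function $c\colon(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. A function $f$ is \emph{$c$-anti-uniform along} coset progressions $Q_1,\dots,Q_d$ if, for every $\eps>0$ and every $1$-bounded $g$,
$$\|g\|_{\Box_{\eps Q_1,\dots,\eps Q_d}}\le\eps\quad\Longrightarrow\quad|\langle f,g\rangle|\le c(\eps).$$
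When all the $Q_i$ equal $Q$, we say that $f$ is \emph{$c$-anti-uniform of order $d$ along $Q$}. In the notation of \cite{tz}, this says that $\|f\|_{U^d_Q(\X)^*,\eps}\le c(\eps)$ for all $\eps>0$.
\end{definition}

Here are the main theorem of Tao and Ziegler and its companion for box norms \cite[Theorems 1.11 and 1.13]{tz}.

\begin{theorem}[Concatenation for uniformity norms]\label{main}
Let $Q_1,Q_2$ be coset progressions of ranks $r_1,r_2$, let $d_1,d_2\ge1$, and let $c_1,c_2$ be moduli. Let $f$ be a $1$-bounded function that is
\begin{itemize}
\item[(i)] $c_1$-anti-uniform of order $d_1$ along $Q_1$, and
\item[(ii)] $c_2$-anti-uniform of order $d_2$ along $Q_2$.
\end{itemize}
Then $f$ is $c$-anti-uniform of order $d_1+d_2-1$ along $Q_1+Q_2$, for a modulus $c$ depending only on $d_1,d_2,r_1,r_2,c_1,c_2$.
\end{theorem}

\begin{theorem}[Concatenation for box norms]\label{main-box}
Let $d_1,d_2\geq 1$, let $c_1,c_2$ be moduli, and let $f$ be a $1$-bounded function that is
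\begin{itemize}
\item[(i)] $c_1$-anti-uniform along coset progressions $Q_{1,1},\dots,Q_{1,d_1}$, and
\item[(ii)] $c_2$-anti-uniform along coset progressions $Q_{2,1},\dots,Q_{2,d_2}$.
\end{itemize}
Then $f$ is $c$-anti-uniform along $(Q_{1,i}+Q_{2,j})_{i\in[d_1],j\in[d_2]}$, for a modulus $c$ depending only on $d_1,d_2,c_1,c_2$ and the ranks.
\end{theorem}

We prove the two together. Let $J$ be a finite set partitioned into non-empty \emph{blocks} $J_1,\dots,J_d$. Call a family $\cS$ of non-empty subsets of $J$ \emph{unavoidable} if every subset of $J$ that meets all the blocks contains a member of $\cS$.

\begin{theorem}[Concatenation along blocks]\label{blocks}
Let $\cS$ be unavoidable, let $(Q_j)_{j\in J}$ be coset progressions of rank at most $r$, and put $Q_{J_i}:=\sum_{j\in J_i}Q_j$. Let $c_0$ be a modulus, and let $f$ be a $1$-bounded function that is $c_0$-anti-uniform along $(Q_j)_{j\in S}$ for every $S\in\cS$. Then $f$ is $c$-anti-uniform along $Q_{J_1},\dots,Q_{J_d}$, for a modulus $c$ depending only on $|J|,r,c_0$.
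\end{theorem}

\begin{proof}[Deduction of Theorems \ref{main} and \ref{main-box}]
Put $c_0:=\max(c_1,c_2)$. For Theorem \ref{main}, take $d_1+d_2-1$ blocks, each consisting of a copy of $Q_1$ and a copy of $Q_2$. A set meeting every block contains $d_1$ copies of $Q_1$ or $d_2$ copies of $Q_2$.

For Theorem \ref{main-box}, take a $d_1\times d_2$ table of blocks, where block $(i,j)$ consists of a copy of $Q_{1,i}$ and a copy of $Q_{2,j}$. Consider a set meeting every block. Either it contains a copy of $Q_{1,i}$ from each row $i$, or there is a row in which it contains no such copy. In the latter case it contains the copies of $Q_{2,1},\dots,Q_{2,d_2}$ in that row.
\end{proof}

Theorem \ref{blocks} is proved in Sections \ref{shift-sec}--\ref{proof-sec}, which quote no outside results. By comparison, the proof in \cite[\S\S5--7]{tz} passes to an ultraproduct with Loeb measure, shows that products of dual functions are approximable by combinations of dual functions, constructs and localises characteristic factors, and then runs an induction on nested dual functions. We need none of these steps.

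\begin{remark}[Bounds]
Our modulus $c$ is effective but poor, since each of $|J|$ inductive steps costs an exponential. Concatenation estimates with polynomial bounds are due to Peluse and Prendiville \cite{pp}, Peluse \cite{peluse}, Kuca \cite{kuca}, and Kravitz, Kuca and Leng \cite{kkl}. Those estimates control averages of box norms by norms of higher degree. They are counterparts of the Bessel inequalities \cite[Theorems 1.23 and 1.24]{tz}, which we do not revisit, rather than of Theorem \ref{main} with its sharp order $d_1+d_2-1$.
\end{remark}

\subsection{Concatenation of characteristic factors}

For subgroups $H_1,\dots,H_d$ of $G$, the Gowers--Host--Kra box seminorm can be defined as
\begin{equation}\label{ghk}
\|g\|_{\Box_{H_1,\dots,H_d}}:=\inf\|g\|_{\Box_{Q_1,\dots,Q_d}},
\end{equation}
where $Q_i$ ranges over the multisets in $H_i$. We recall in Section \ref{erg-sec} why this agrees with the usual definitions by limits. Let $L^\infty(\ZZ_{H_1,\dots,H_d})$ be the space of bounded functions that are orthogonal to all bounded $g$ with $\|g\|_{\Box_{H_1,\dots,H_d}}=0$. These are the bounded functions measurable with respect to the characteristic factor of the seminorm \cite{hk,host,tz}, although we will not use that fact.

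\begin{theorem}[Concatenation for characteristic factors]\label{erg}
Let $\cS$ be unavoidable, let $(H_j)_{j\in J}$ be subgroups of $G$, and put $H_{J_i}:=\sum_{j\in J_i}H_j$. Then
$$\bigcap_{S\in\cS}L^\infty(\ZZ_{(H_j)_{j\in S}})\subset L^\infty(\ZZ_{H_{J_1},\dots,H_{J_d}}).$$
\end{theorem}

The first choice of blocks above gives \cite[Theorems 1.15 and 1.19]{tz}. The second gives \cite[Theorem 1.16]{tz} without its hypothesis that $G$ is the sum of a finitely generated group and a profinite group, an extension anticipated in \cite{tz}.

\begin{remark}
The closest later work that we know of is the relative concatenation theorem of Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite[Theorem 3.1]{dkkst}, in which some of the subgroups are held fixed. Here such subgroups correspond to blocks of size one. For $G=\Z^D$, Theorem \ref{erg} can also be obtained by iterating their result. Their theorem concerns factors rather than the finitary norms of Theorem \ref{main}, and it also covers generalised box factors that we do not consider.
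\end{remark}

\section{Sketch of the argument}

Choose an infinite sequence of random shifts $h_{j,0},h_{j,1},\dots$ from each $\eps Q_j$. Translating $f$ by one term from each sequence, and evaluating at a random point, produces a $|J|$-dimensional array of values of $f$. We show that anti-uniformity along $(Q_j)_{j\in S}$ gives a prediction rule: the entry at the origin is close to a Lipschitz function of boundedly many other entries, all reached by moving only in the directions $S$. Indeed, suppose that a prediction has a large error. Then the error correlates either with the prediction or with $f$. In the second case it has a large box norm, so it correlates with a product of resampled copies of itself. In both cases it correlates with a function of other entries, and this lets us improve the prediction.

Because the rule predicts $f$ from $f$ itself, it can be iterated as in Proposition \ref{poly}. We end with a function of entries each of which omits the variables $h_{j,0}$ of an entire block. The Cauchy--Schwarz inequality then takes the place of the final differencing.

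\begin{remark}[Sources of the ideas]
The prediction rule is a finitary relative of the fact, from the theory of Host and Kra \cite{hk}, that on a characteristic factor one vertex of a cube is determined by the others. The energy decrement is that of the weak regularity lemma of Frieze and Kannan \cite{fk}, with the approximant kept bounded by truncation, as in Trevisan, Tulsiani and Vadhan \cite{ttv}. Building structure from boundedly many random samples of the object under study is familiar from hypergraph regularity and exchangeable arrays \cite{ishigami,austin}, and from the work of Bogdanov and Viola on polynomials \cite{bv}. Lipschitz functions of random shifts appear in \cite{tz-ff}. The change of scale in Lemma \ref{transfer} is a standard device, used for instance in \cite[Lemma 5.5]{tz}.
\end{remark}

\section{Taking random shifts}\label{shift-sec}

We begin with a standard form of the Cauchy--Schwarz inequality.

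\begin{lemma}[Box inequality]\label{cs}
Let $d\geq1$, let $\zeta,\xi_1,\dots,\xi_d$ be independent random variables, and let $\xi_1',\dots,\xi_d'$ be further independent copies of $\xi_1,\dots,\xi_d$. Let $U,B_1,\dots,B_d$ be $1$-bounded functions of $(\zeta,\xi_1,\dots,\xi_d)$, where $B_i$ does not depend on $\xi_i$. Then
$$|\Ex\, UB_1\cdots B_d|^{2^d}\le\Ex\prod_{A\subset[d]}\cC^{|A|}U^A,$$
where the superscript $A$ means that $\xi_i$ is replaced by $\xi_i'$ for each $i\in A$.
\end{lemma}

\begin{proof}
Averaging first in $\xi_d$ and applying Cauchy--Schwarz, we get
$$|\Ex\, UB_1\cdots B_d|^2\le\Ex\,\bigl|\Ex_{\xi_d}UB_1\cdots B_{d-1}\bigr|^2=\Ex\ U\overline{U^{\{d\}}}\prod_{i<d}B_i\overline{B_i^{\{d\}}}.$$
For $d=1$ this is the claim. For $d>1$, apply the case $d-1$ to the right-hand side, with $(\zeta,\xi_d,\xi_d')$ in place of $\zeta$.
\end{proof}

From here to the end of Section \ref{proof-sec} we assume the hypotheses of Theorem \ref{blocks}. All constants, including the thresholds implicit in ``sufficiently small $\eps$'', depend only on $|J|,r,c_0$ and on the accuracy $\delta$ under discussion.

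Let $\eps>0$, put $R_j:=\eps Q_j$, and let $\N:=\{0,1,2,\dots\}$. Choose independently a point $x\in X$ with law $\mu$ and uniformly random elements $h_{j,n}\in R_j$ for $j\in J$ and $n\in\N$. The symbols $\Ex$ and $\|\cdot\|_2$ refer to this probability space. A \emph{random variable} will now mean a measurable function of $x$ and finitely many $h_{j,n}$. Each bounded measurable function $\phi$ on $X$ gives an array of random variables
$$\phi_{\n}:=\bigl(T^{\sum_{j\in J}h_{j,n_j}}\phi\bigr)(x),\qquad \n=(n_j)_{j\in J}\in\N^J.$$
Each sequence $(h_{j,n})_{n\in\N}$ is i.i.d., so the array is \emph{stationary}: for every $\n$, the array $(\phi_{\n+\n'})_{\n'\in\N^J}$ has the same joint law as $(\phi_{\n'})_{\n'\in\N^J}$. We write $\supp\n:=\{j:n_j\ne0\}$.

Given a random variable $U$, fix $t\geq1$ larger than every $n$ for which some $h_{j,n}$ occurs in $U$. For $A\subset J$, let $U^A$ be the result of substituting $h_{j,t}$ for $h_{j,0}$ for each $j\in A$. This is the notation of Lemma \ref{cs} with $\xi_j=h_{j,0}$ and $\xi_j'=h_{j,t}$.

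The next lemma is the only place where we use the anti-uniformity of $f$ or the shape of the $R_j$.

\begin{lemma}[Anti-uniformity in the array]\label{transfer}
For every $\delta>0$ there is $\lambda>0$ such that the following holds for sufficiently small $\eps$. If $S\in\cS$, and $U$ is a $1$-bounded random variable with $|\Ex\,U\overline{f_\zero}|>\delta$, then
$$\Ex\prod_{A\subset S}\cC^{|A|}U^A\ge\lambda.$$
\end{lemma}

\begin{proof}
Put $s:=|S|$ and choose $\eta>0$ with $c_0(\eta)\le\delta$. Write $U=U(x,h)$ and $\sigma:=\sum_{j\in J}h_{j,0}$, and define a $1$-bounded function on $X$ by $u(y):=\Ex_h\,U(T^\sigma y,h)$. The substitution $x=T^\sigma y$ shows that
\begin{equation}\label{adjoint}
\int_Xu\phi\,d\mu=\Ex\,U\phi_\zero\qquad\text{for all }\phi\in L^\infty(\X).
\end{equation}
In particular $|\langle f,u\rangle|>c_0(\eta)$, so the box norm of $u$ along $(\eta Q_j)_{j\in S}$ exceeds $\eta$. Expand this norm by \eqref{box}, translate the integrand by $-\sum_{j\in S}k_j$, and apply \eqref{adjoint}. This gives
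\begin{equation}\label{expand}
\eta^{2^s}<\Ex\Bigl[U\cdot\E_{k_j,k_j'\in\eta Q_j\ \forall j\in S}\prod_{\emptyset\ne A\subset S}\cC^{|A|}\bigl(T^{\sigma+\sum_{j\in A}(k_j'-k_j)}u\bigr)(x)\Bigr].
\end{equation}

In the inner average, replace $k_j$ by $k_j+h_{j,0}$ for each $j\in S$. To bound the effect of this, note that the interval $\{n\in\Z:|n|\le\eta N\}$ has at least $\eta N$ elements. Translating it by an integer of size at most $\eps N$ therefore changes the average of a $1$-bounded function by at most $2\eps/\eta$. Translating a finite subgroup by one of its elements changes nothing. Hence the right-hand side of \eqref{expand} changes by at most $2rs\eps/\eta$, which is at most $\eta^{2^s}/2$ for sufficiently small $\eps$. It follows that, for some fixed choice of the $k_j,k_j'$,
$$\Bigl|\Ex\ U\prod_{\emptyset\ne A\subset S}\cC^{|A|}\bigl(T^{\sum_{j\in J\setminus A}h_{j,0}+\sum_{j\in A}(k_j'-k_j)}u\bigr)(x)\Bigr|\ge\eta^{2^s}/2.$$
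The factor indexed by $A$ does not depend on $h_{j,0}$ for any $j\in A$. The product can thus be regrouped as $\prod_{j\in S}B_j$, where $B_j$ is $1$-bounded and does not depend on $h_{j,0}$. Lemma \ref{cs} gives the claim with $\lambda:=(\eta^{2^s}/2)^{2^s}$.
\end{proof}

\section{Predicting an entry of the array}\label{predict-sec}

\begin{definition}[Formulas]
Let $\Lambda\subset\N^J$. A \emph{formula of length $m$ over $\Lambda$} is a random variable $\Phi(f_{\n_1},\dots,f_{\n_m})$, where $\n_1,\dots,\n_m\in\Lambda$ need not be distinct, and $\Phi\colon\D^m\to\D$ satisfies
\begin{equation}\label{lip}
|\Phi(z)-\Phi(w)|\le\sum_{l=1}^m|z_l-w_l|.
\end{equation}
Constants in $\D$ are formulas of length $0$.
\end{definition}

If $F_1,\dots,F_m$ are formulas over $\Lambda$ and $\Phi\colon\D^m\to\D$ obeys \eqref{lip}, then $\Phi(F_1,\dots,F_m)$ is a formula over $\Lambda$ whose length is the sum of their lengths. This applies in particular to the maps $-z$, $\overline z$, $zw$, $(z-w)/2$ and $\Pi(z+\lambda w)$, where $0\le\lambda\le1$ and $\Pi\colon\C\to\D$ is the nearest point projection, which is $1$-Lipschitz.

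\begin{proposition}[Prediction rule]\label{predict}
For every $\delta>0$ there is $M\geq 1$ such that the following holds for sufficiently small $\eps$. For each $S\in\cS$ there is a formula $F$ of length at most $M$ over
$$\Lambda_S:=\{\n:\emptyset\ne\supp\n\subset S\}$$
with $\|f_\zero-F\|_2\le\delta$.
\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma \ref{transfer}, applied with $\delta^2/4$ in place of $\delta$. We may assume that $\lambda\le\min(1,\delta^2/4)$. Suppose that $F$ is a formula of length $m$ over $\Lambda_S$ with $\|f_\zero-F\|_2>\delta$, and put $U:=(f_\zero-F)/2$. We claim that there is a formula $V$ over $\Lambda_S$, of length at most $(2^{|S|}-1)(m+1)$, such that
\begin{equation}\label{corr}
\re\Ex\,U\overline V\ge\lambda.
\end{equation}
To see this, observe that
$$\re\Ex\,U\overline{f_\zero}+\re\Ex\,U\overline{(-F)}=\tfrac12\|f_\zero-F\|_2^2>\delta^2/2.$$
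If the second term on the left exceeds $\delta^2/4$, take $V:=-F$. Otherwise the first term exceeds $\delta^2/4$, and Lemma \ref{transfer} gives \eqref{corr} for
$$V:=\prod_{\emptyset\ne A\subset S}\cC^{|A|+1}U^A.$$
Now $U$ is a formula of length $m+1$ over $\Lambda_S\cup\{\zero\}$. The substitution that defines $U^A$ turns each entry $f_\n$ into an entry $f_{\n'}$ with $\supp\n'=\supp\n\cup A$. For $\emptyset\neq A\subset S$, the variable $U^A$ is therefore a formula of length $m+1$ over $\Lambda_S$. This proves the claim.

Set $F':=\Pi(F+\lambda V)$. This is a formula over $\Lambda_S$ whose length $m'$ satisfies $m'+1\le2^{|S|}(m+1)$. Since $\Pi(f_\zero)=f_\zero$, we have by \eqref{corr} that
$$\|f_\zero-F'\|_2^2\le\|2U-\lambda V\|_2^2\le\|f_\zero-F\|_2^2-4\lambda^2+\lambda^2.$$
Start from $F=0$, where the squared error is at most $1$, and repeat this step for as long as the error exceeds $\delta$. The process stops after at most $\lambda^{-2}$ steps, so we may take $M:=2^{|J|/\lambda^2}$.
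\end{proof}

\section{Proof of Theorem \ref{blocks}}\label{proof-sec}

Let $\Lambda_*$ be the set of $\n\in\N^J$ whose support contains at least one whole block $J_i$.

\begin{proposition}[Iterated prediction]\label{iterate}
For every $\delta>0$ there is $M\geq 1$ such that, for sufficiently small $\eps$, every entry $f_\n$ lies within $\delta$ in $L^2$ of a formula of length at most $M$ over $\Lambda_*$.
\end{proposition}

\begin{proof}
We prove this for those $\n$ with at most $k$ zero coordinates, by induction on $k=0,\dots,|J|$ and for all $\delta$ at once. If $\n\in\Lambda_*$, then $f_\n$ is itself a formula of length $1$. This covers the case $k=0$.

If $\n\notin\Lambda_*$, then the set of zero coordinates of $\n$ meets every block, so it contains some $S\in\cS$. Apply Proposition \ref{predict} with accuracy $\delta/2$, and call the resulting length bound $M_1$. By stationarity,
$$\|f_\n-\Phi(f_{\n+\n_1},\dots,f_{\n+\n_m})\|_2\le\delta/2$$
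for some $m\le M_1$, some $\n_1,\dots,\n_m\in\Lambda_S$, and some $\Phi\colon\D^m\to\D$ obeying \eqref{lip}. Each $\n+\n_l$ has fewer zero coordinates than $\n$. By the induction hypothesis, $f_{\n+\n_l}$ lies within $\delta/(2M_1)$ of a formula $F_l$ over $\Lambda_*$ of length at most some constant $M_2$. Then $\Phi(F_1,\dots,F_m)$ is a formula over $\Lambda_*$ of length at most $M_1M_2$, and by \eqref{lip} it lies within $\delta$ of $f_\n$.
\end{proof}

We can now finish the proof. Fix $\delta>0$ and let $\eps$ be sufficiently small. By Proposition \ref{iterate}, $f_\zero$ lies within $\delta$ of a formula $\Phi(f_{\n_1},\dots,f_{\n_m})$ over $\Lambda_*$ with $m\le M$. Partition $\D$ into $L$ Borel sets of diameter at most $\delta/M$, where $L$ depends only on $\delta/M$. By \eqref{lip}, $\Phi$ varies by at most $\delta$ on each product of $m$ of these sets. Hence $f_\zero$ lies within $2\delta$ in $L^2$ of a linear combination, with coefficients in $\D$, of at most $L^M$ products of the form
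$$B=\prod_{l=1}^m1_{E_l}(f_{\n_l}).$$

Put $\xi_i:=(h_{j,0})_{j\in J_i}$ for $i\in[d]$. If $\supp\n_l$ contains $J_i$, then $f_{\n_l}$ does not depend on $\xi_i$. So each $B$ factors as $B_1\cdots B_d$, where $B_i$ is $1$-bounded and does not depend on $\xi_i$. The sum of the components of $\xi_i$ is uniformly distributed on the multiset $R_{J_i}:=\sum_{j\in J_i}R_j$. Thus, for any $1$-bounded $g$, Lemma \ref{cs} with $U=g_\zero$ and the definition \eqref{box} give
$$|\Ex\,g_\zero B|\le\|g\|_{\Box_{R_{J_1},\dots,R_{J_d}}}.$$
Since $\langle g,f\rangle=\Ex\,g_\zero\overline{f_\zero}$, we conclude that
\begin{equation}\label{final}
|\langle f,g\rangle|\le2\delta+L^M\|g\|_{\Box_{R_{J_1},\dots,R_{J_d}}}.
\end{equation}

Here $R_{J_i}=\eps Q_{J_i}$, and $L^M$ does not depend on $\eps$. So there is $\eps_0>0$, depending only on $\delta,|J|,r,c_0$, such that $|\langle f,g\rangle|\le3\delta$ whenever $\eps\le\eps_0$ and $\|g\|_{\Box_{\eps Q_{J_1},\dots,\eps Q_{J_d}}}\le\eps$. Since $\delta$ was arbitrary and $|\langle f,g\rangle|\le1$ always holds, this supplies the required modulus $c$. Theorem \ref{blocks} follows, and with it Theorems \ref{main} and \ref{main-box}. \qed

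\section{The ergodic theory limit}\label{erg-sec}

In this section we prove Theorem \ref{erg}. We first recall why the infimum \eqref{ghk} is a limit. A \emph{F{\o}lner sequence} in a subgroup $H$ is a sequence of multisets in $H$ whose uniform distributions are asymptotically invariant, in total variation, under each element of $H$. Every countable abelian group has one.

The right-hand side of \eqref{box} is an average of expressions $\|\E_{k\in Q_1}T^k\phi\|_{L^2(\X)}^2$, with $\phi$ not depending on $Q_1$. It therefore does not increase when $Q_1$ is replaced by a sum $Q_1+R$, and the same holds for the other $Q_i$. So \eqref{ghk} equals the limit along the directed set of multisets used in \cite{tz}. Moreover, if each $R_i$ runs through a F{\o}lner sequence in $H_i$, then for fixed multisets $Q_i$ in $H_i$ we have
$$\|g\|_{\Box_{R_1,\dots,R_d}}=\|g\|_{\Box_{Q_1+R_1,\dots,Q_d+R_d}}+o(1)\le\|g\|_{\Box_{Q_1,\dots,Q_d}}+o(1),$$
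and hence
\begin{equation}\label{folner}
\|g\|_{\Box_{R_1,\dots,R_d}}\to\|g\|_{\Box_{H_1,\dots,H_d}}.
\end{equation}
The box norms \eqref{box} are seminorms \cite[Appendix B]{gt}, and by H\"older's inequality they are bounded by the $L^{2^d}$ norm. By \eqref{folner}, the same is true of \eqref{ghk}.

Now let $f$ lie in the intersection in Theorem \ref{erg}. We may assume that $f$ is $1$-bounded. Form the array of Section \ref{shift-sec} from \emph{arbitrary} multisets $R_j$ in $H_j$.

\begin{lemma}\label{transfer-erg}
The conclusion of Lemma \ref{transfer} holds for this array, with a constant $\lambda>0$ that does not depend on the $R_j$.
\end{lemma}

\begin{proof}
As $\cS$ is finite, we may fix $S\in\cS$; put $s:=|S|$. For $\eta>0$, consider the set of $1$-bounded $u$ with $\re\langle u,f\rangle\ge\delta$ and $\|u\|_{\Box_{(H_j)_{j\in S}}}\le\eta$. It is bounded and convex in $L^2(\X)$. It is also closed, because $L^2$ convergence of $1$-bounded functions implies $L^{2^s}$ convergence. Thus it is weakly compact. These sets decrease as $\eta\to0$, and their intersection is empty by the hypothesis on $f$, so one of them is empty. Fix the corresponding $\eta$.

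After multiplying $u$ by a phase, we see that every $1$-bounded $u$ with $|\langle f,u\rangle|>\delta$ has $\|u\|_{\Box_{(H_j)_{j\in S}}}>\eta$. By \eqref{ghk}, the inequality \eqref{expand} then holds with any multisets in the $H_j$ in place of the $\eta Q_j$. Take these far enough along F{\o}lner sequences that replacing each $k_j$ by $k_j+h_{j,0}$ costs at most $\eta^{2^s}/2$ in total. The proof of Lemma \ref{transfer} now gives the claim, again with $\lambda=(\eta^{2^s}/2)^{2^s}$.
\end{proof}

The derivation of \eqref{final} used the choice of the $R_j$ and the anti-uniformity of $f$ only through Lemma \ref{transfer}. So \eqref{final} holds here for every $\delta>0$, with $L^M$ independent of the $R_j$. Let each $R_j$ run through a F{\o}lner sequence in $H_j$. Then $R_{J_i}$ runs through a F{\o}lner sequence in $H_{J_i}$, and \eqref{folner} gives
$$|\langle f,g\rangle|\le2\delta+L^M\|g\|_{\Box_{H_{J_1},\dots,H_{J_d}}}$$
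for all $1$-bounded $g$. If the seminorm on the right vanishes, letting $\delta\to0$ shows that $\langle f,g\rangle=0$. This proves Theorem \ref{erg}. \qed

\end{document}
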